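\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{Rk}{Remark}

\title{An elementary construction of travelling waves for an epidemiological model with mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the non-monotone reaction-diffusion system of Griette and Raoul, in which two strains of a pathogen compete for hosts and mutate into each other. We give a short proof of their theorem on the existence of a travelling wave of minimal speed. Apart from calculus, it uses only the Cauchy--Lipschitz theorem and Brouwer's fixed point theorem in the plane. The minimal speed and all larger speeds are obtained by the same argument, with a single passage to the limit.
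\end{abstract}

\section{Introduction}

A pathogen may evolve while it spreads. A virulent strain has the advantage at the edge of an epidemic, where hosts are plentiful, and it can set the speed of the invasion even if a milder strain prevails afterwards. The classical model of invasion, the Fisher-KPP equation $\partial_tn-\partial_{xx}n=n(1-n)$ \cite{Fisher,KPP}, describes one strain only. Griette and Raoul \cite{GR} studied the following version with a wild type $w$ and a mutant $m$:
\begin{equation}\label{eq:parabolic}
\left\{\begin{array}{l}
\partial_tw-\partial_{xx}w=w\left(1-(w+m)\right)+\mu(m-w),\\[2pt]
\partial_tm-\partial_{xx}m=rm\left(1-\frac{w+m}{K}\right)+\mu(w-m).
\end{array}\right.
\end{equation}
The mutant has the larger growth rate $r>1$ and the smaller carrying capacity $K<1$, and $\mu>0$ is the mutation rate. A travelling wave of speed $c$ is a solution that depends only on $x-ct$. Its profile satisfies
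\begin{equation}\label{eq:front}
\left\{\begin{array}{l}
-cw'-w''=w\left(1-(w+m)\right)+\mu(m-w),\\[2pt]
-cm'-m''=rm\left(1-\frac{w+m}{K}\right)+\mu(w-m).
\end{array}\right.
\end{equation}

\medskip

The system is cooperative at low densities and competitive at high densities, so it has no comparison principle. Its waves have been constructed in two ways. In \cite{GR}, following \cite{BNPR,ACR}, the speed is an unknown of a normalized problem on a bounded interval. That problem is solved by computing a Leray--Schauder degree along a chain of homotopies, and the speed of the limiting wave is identified afterwards. The other way is to fix a speed above the minimal one, apply Schauder's theorem between a subsolution and a supersolution, and reach the minimal speed by a further limit. Wang \cite{Wang} did this for systems lying between two cooperative ones, and Morris, B\"orger and Crooks \cite{MBC} applied his result to a two-type model with small mutation rates. Girardin \cite{Girardin1} obtained waves of all admissible speeds for a large class of KPP systems that contains \eqref{eq:parabolic}, and Griette and Matano \cite{GM} treated periodic media.

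Here we regard \eqref{eq:front} as an ordinary differential equation and use shooting. Phase space methods have a long history for systems of interacting populations (see e.g.\ \cite{TF,Dunbar}). The version below needs no invariant manifold, and no information on the positive equilibrium of \eqref{eq:parabolic}.

\medskip

The following condition is in force in the whole paper.
\begin{ass}\label{ass}
$r>1$, $0<K<1$ and $0<\mu\leq r$.
\end{ass}
It is weaker than \cite[Assumption 1.1]{GR}, which requires $r>1$, $0<K<1$, $0<\mu<r/2$ and several other inequalities. It also covers the range $0<\mu<K<1<r$, to which the authors of \cite{GR} expected their theorem to extend.

We write $u=(w,m)$, and $f(u)=(f_w(w,m),f_m(w,m))$ for the right-hand side of \eqref{eq:front}. Section~\ref{sec:main} states the theorem and describes the argument. Section~\ref{sec:proof} contains the proof.

\section{Main result}\label{sec:main}

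The result below contains the main theorem of Griette and Raoul \cite[Theorem 2.1]{GR}, which consists of assertion (i) for $c=c_*$ and of the minimality of $c_*$ among positive speeds.

\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{ass} holds, and set
\begin{equation}\label{eq:cstar}
c_*:=\sqrt{2\left(1+r-2\mu+\sqrt{(r-1)^2+4\mu^2}\right)}.
\end{equation}
\begin{description}
\item[(i)] For every $c\geq c_*$, the system \eqref{eq:front} has a solution $(w,m)\in C^\infty(\mathbb R)^2$ with $0<w<1$ and $0<m<K$ on $\mathbb R$, and
\[\liminf_{x\to-\infty}\,(w(x)+m(x))>0,\qquad \lim_{x\to+\infty}(w(x)+m(x))=0.\]
\item[(ii)] For $c<c_*$, no solution of \eqref{eq:front} with $w,m>0$ tends to $(0,0)$ at $+\infty$.
\end{description}
\end{thm}

Waves of speed $c>c_*$ are already known from \cite[Theorem 1.5]{Girardin1}, so our contribution is the proof. It rests on two observations.
\begin{itemize}
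\item For a suitable weight $p$, the density $z=w+pm$ satisfies a two-sided \emph{scalar} inequality of Fisher-KPP type. We therefore never have to compare $w$ with $m$, or the solution with a barrier.
\item On an interval $[0,L]$ we can fix the speed and impose $u'(0)=0$, $u(L)=(\varepsilon,0)$. The only unknown is then the point $u(0)$ of the plane, and Brouwer's theorem provides it. When $c\geq c_*$ and $L$ is large, the scalar inequality places the front at a distance from $L$ of order at least $\ln(1/\varepsilon)$ and at most $1/\varepsilon$. For $\varepsilon=1/n$ and $L=n^2$ the front is thus far from both ends, and it converges to a wave along a subsequence.
\end{itemize}

Several ingredients come from earlier work. The rectangle $[0,1]\times[0,K]$ and the principal eigenvector that gives $p$ both appear in \cite{GR}, and Lemma~\ref{lem:noreturn} is a variant of the argument of \cite[Section 3.3]{GR} showing that $w+m$ decreases once it is small. Girardin \cite{Girardin1} combines the pairing with a principal eigenvector and Brouwer's theorem to find constant steady states. In \cite{Girardin2} he reduces the waves to scalar ones when all types diffuse equally and suffer equally from competition (here this would mean $r=K$). Invariant rectangles \cite{CCS}, truncation of the nonlinearity, the Sturm-type argument for (ii), and approximation of a front on bounded domains (see e.g.\ \cite{BN}) are classical. No result of these papers is used in the proof.

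The first observation relies on the two strains having the same diffusion rate, which \cite{Wang,MBC,Girardin1,GM} do not require. We do not address the further results of \cite{GR} on the shape of the waves.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use two classical facts. A continuous map of a closed disc into itself has a fixed point (Brouwer). An autonomous differential equation with a globally Lipschitz right-hand side has a unique solution on $\mathbb R$ for each initial datum, and this solution depends continuously on the datum, uniformly on bounded intervals (Cauchy--Lipschitz).

\subsection{A priori estimates on a bounded interval}

Let $R:=[0,1]\times[0,K]$. On the four sides of $R$, Assumption~\ref{ass} gives
\begin{equation}\label{eq:signs}
\begin{array}{ll}
f_w(0,m)=\mu m\geq0,\qquad & f_w(1,m)=-m-\mu(1-m)<0,\\[2pt]
f_m(w,0)=\mu w\geq0, & f_m(w,K)=-(r-\mu)w-\mu K<0.
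\end{array}
\end{equation}
Let $P:\mathbb R^2\to R$ be the nearest point projection, which truncates each coordinate, and let $F:=f\circ P$. Then $F$ is globally Lipschitz, $F=f$ on $R$, and $|F|\leq B:=\max_R|f|$. We fix the level
\[\theta:=\frac{K}{2r}.\]
For $c>0$, $L>0$ and $\varepsilon\in(0,\theta)$, we study the problem
\begin{equation}\label{eq:box}
\left\{\begin{array}{l}
-cu'-u''=F(u)\quad\text{on }[0,L],\\[2pt]
u'(0)=0,\quad u(L)=(\varepsilon,0).
\end{array}\right.
\end{equation}
The equation and the condition $u'(0)=0$ alone imply that, for $x\in[0,L]$,
\begin{equation}\label{eq:derivative}
|u'(x)|=\left|\int_0^xe^{-c(x-s)}F(u(s))\,ds\right|\leq\frac Bc.
\end{equation}

\subsubsection{Inequalities for a weighted density}

With $D:=\sqrt{(r-1)^2+4\mu^2}$, define
\[h:=\frac{c_*^2}{4}=\frac{1+r-2\mu+D}{2},\qquad p:=\frac{r-1+D}{2\mu}.\]
Since $D\geq2\mu$, we have $h\geq1$ and $p\geq1$. To a function $u=(w,m)$ we associate
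\[z:=w+pm,\qquad y(x):=e^{cx/2}z(x).\]

\begin{lem}\label{lem:scalar}
Let $c\in\mathbb R$, and let $w,m\geq0$ solve \eqref{eq:front} on an interval. Then
\begin{equation}\label{eq:z}
-cz'-z''\geq\frac z2\quad\text{wherever }z\leq\theta,
\end{equation}
and on the whole interval
\begin{equation}\label{eq:y}
\frac{c^2-c_*^2}{4}\,y\;\leq\; y''\;\leq\;\left(\frac{c^2-c_*^2}{4}+\frac rKz\right)y.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
The definitions give $1-\mu+\mu p=h$ and $\mu+(r-\mu)p=hp$. Hence
\[-cz'-z''=f_w+pf_m=hz-(w+m)\left(w+\frac rK\,pm\right).\]
As $0\leq w+m\leq z$ and $0\leq w+\frac rKpm\leq\frac rKz$, we obtain
\[hz-\frac rKz^2\leq-cz'-z''\leq hz.\]
This implies \eqref{eq:z} because $h\geq1$, and \eqref{eq:y} because $y''=e^{cx/2}\left(z''+cz'+\frac{c^2}{4}z\right)$.
\end{proof}

\subsubsection{Bounds and monotonicity for solutions of \eqref{eq:box}}

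\begin{lem}\label{lem:noreturn}
Let $k\in\mathbb R$ and $v\in C^2([0,L])$. If $v'(0)=0$, and $-cv'-v''\geq0$ wherever $v<k$, then $\min(v,k)$ is nonincreasing.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:noreturn}]
It suffices to show that $v'\leq0$ wherever $v<k$. Suppose that $v(x_1)<k$ and $v'(x_1)>0$, and let $x_0$ be the last zero of $v'$ before $x_1$. On $[x_0,x_1]$ we have $v\leq v(x_1)<k$, so $e^{cx}v'$ is nonincreasing there. Since it vanishes at $x_0$, we get $v'(x_1)\leq0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:bounds}
Every solution of \eqref{eq:box} takes its values in $R$, and hence solves \eqref{eq:front} on $[0,L]$. Moreover, $\min(z,\theta)$ is nonincreasing.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
By \eqref{eq:signs} and the definition of $F$, Lemma~\ref{lem:noreturn} applies to each of the pairs
\[(v,k)=(w,0),\quad(m,0),\quad(-w,-1),\quad(-m,-K).\]
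In each case $v(L)\geq k$, because $u(L)\in R$. Therefore $v\geq k$ on $[0,L]$, that is, $u$ stays in $R$. By \eqref{eq:z}, the lemma now applies to $(v,k)=(z,\theta)$ as well.
\end{proof}

\subsubsection{Position of the front when $c\geq c_*$}

A solution of \eqref{eq:box} has $z(L)=\varepsilon<\theta$. We locate its front at the point
\[\xi:=\inf\{x\in[0,L]:\ z(x)<\theta\}.\]
Proposition~\ref{prop:bounds} shows that
\begin{equation}\label{eq:shape}
z\geq\theta\ \text{ on }[0,\xi),\qquad z\text{ is nonincreasing and }\varepsilon\leq z\leq\theta\ \text{ on }[\xi,L].
\end{equation}

\begin{prop}\label{prop:position}
Let $c\geq c_*$. There is a constant $C$, independent of $\varepsilon$ and $L$, such that if $L>C/\varepsilon$, every solution of \eqref{eq:box} satisfies
\[z(\xi)=\theta,\qquad\int_\xi^Lz\leq C,\qquad\frac2c\ln\frac\theta\varepsilon\leq L-\xi\leq\frac C\varepsilon.\]
\end{prop}

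\begin{proof}[Proof of Proposition~\ref{prop:position}]
By \eqref{eq:derivative} and Proposition~\ref{prop:bounds}, $|z'+cz|\leq C/4$ with $C:=4(1+p)(B/c+c)$. Integrating \eqref{eq:z} over $[\xi,L]$, we find
\[\varepsilon(L-\xi)\leq\int_\xi^Lz\leq2(z'+cz)(\xi)-2(z'+cz)(L)\leq C.\]
Since $L>C/\varepsilon$, this forces $\xi>0$, and so $z(\xi)=\theta$.

As $c\geq c_*$, the function $y$ is convex by \eqref{eq:y}. It also satisfies $y'(0)=\frac c2z(0)\geq0$, so it is nondecreasing. Thus $\theta e^{c\xi/2}=y(\xi)\leq y(L)=\varepsilon e^{cL/2}$, which is the lower bound on $L-\xi$.
\end{proof}

\subsection{Existence of solutions on a bounded interval}

\begin{prop}\label{prop:box}
Problem \eqref{eq:box} has a solution for all $c>0$, $L>0$ and $\varepsilon\in(0,\theta)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
For $a\in\mathbb R^2$, let $u_a$ solve $-cu'-u''=F(u)$ with $u_a(0)=a$ and $u_a'(0)=0$. By \eqref{eq:derivative}, $|a-u_a(L)|\leq BL/c$. The continuous map
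\[a\longmapsto(\varepsilon,0)+a-u_a(L)\]
therefore sends the closed disc of centre $(\varepsilon,0)$ and radius $BL/c$ into itself. At a fixed point $a$, we have $u_a(L)=(\varepsilon,0)$.
\end{proof}

\subsection{Construction of the travelling waves}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Fix $c\geq c_*$. For each integer $n>\max(C,1/\theta)$, let $u_n$ solve \eqref{eq:box} with $\varepsilon=1/n$ and $L=n^2$, and let $\xi_n$ be the position of its front. By Proposition~\ref{prop:position},
\[\xi_n\geq n^2-Cn\to+\infty,\qquad n^2-\xi_n\geq\frac2c\ln(\theta n)\to+\infty.\]
Any bounded interval is thus contained in the domain of $u_n(\xi_n+\cdot)$ for large $n$. The vectors $(u_n(\xi_n),u_n'(\xi_n))$ are bounded in $\mathbb R^4$, so they converge along a subsequence. By continuous dependence on the initial datum, the corresponding functions $u_n(\xi_n+\cdot)$ converge locally uniformly to a solution $u=(w,m)$ of $-cu'-u''=F(u)$ on $\mathbb R$. This limit takes its values in $R$. Hence it solves \eqref{eq:front}, and it is smooth because $f$ is polynomial.

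Passing to the limit in \eqref{eq:shape} and in Proposition~\ref{prop:position}, we see that $z\geq\theta$ on $(-\infty,0]$, that $z$ is nonincreasing on $[0,\infty)$, and that $\int_0^Az\leq C$ for all $A>0$. In particular $z(x)\to0$ as $x\to+\infty$. Since $z/p\leq w+m\leq z$, both conditions at infinity hold.

It remains to check that $u$ does not touch the boundary of $R$. A point where $w=1$ would be a maximum of $w$, so that $f_w=-w''\geq0$ there, contrary to \eqref{eq:signs}. In the same way, $m<K$. A point $x_0$ where $w=0$ would be a minimum of $w$, so that $\mu m(x_0)=-w''(x_0)\leq0$. Both components would then attain the minimum value $0$ at $x_0$, giving $u(x_0)=u'(x_0)=0$. By uniqueness $u\equiv0$, contrary to $z(0)=\theta$. In the same way, $m>0$.
\end{proof}

\subsection{Minimality of the speed $c_*$}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
Let $w,m>0$ solve \eqref{eq:front}, with $z(x)\to0$ as $x\to+\infty$.

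Suppose that $0\leq c<c_*$. By \eqref{eq:y}, there are $\delta>0$ and $x_0$ such that $y''\leq-\delta y$ on $[x_0,\infty)$. On this half-line $y$ is positive and concave, hence nondecreasing. But then $y''\leq-\delta y(x_0)<0$ there, so $y'\to-\infty$, a contradiction.

Suppose that $c<0$. Since $z$ is positive and tends to $0$, we can choose $x_0$ with $z'(x_0)<0$ and $z\leq\theta$ on $[x_0,\infty)$. By \eqref{eq:z}, $e^{cx}z'$ is nonincreasing on this half-line. Thus $z'(x)\leq e^{-c(x-x_0)}z'(x_0)\leq z'(x_0)<0$ for all $x\geq x_0$, which contradicts $z>0$.
\end{proof}

\begin{Rk}
The condition $c\geq c_*$ enters the construction only through the convexity of $y$ in Proposition~\ref{prop:position}. No strict inequality is needed there, which is why the minimal speed requires no separate treatment.
\end{Rk}

\end{document}
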